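# Cabling and the slicing number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $u_s(K)$ be the least number of crossing changes which turn a knot $K\subset S^3$ into a slice knot. We show that $u_s(K_{2,\pm1})\le 2g$ whenever $K$ bounds a plumbing of $2g$ Hopf bands along a tree. These cables also bound immersed disks with $2g$ double points whose complements have infinite cyclic fundamental group. For positive Hopf bands and odd $q>0$ we obtain the formula $u_s(K_{2,q})=2g+(q-1)/2$. In particular, the slicing number and the four-dimensional clasp number of the $(2,1)$-cable of the right-handed trefoil are equal to $2$. This does not settle the conjecture of Hom, Lidman and Park on the unknotting number of satellites, which predicts that this cable has unknotting number $3$. It shows that no lower bound for these four-dimensional invariants can confirm the prediction.

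## 1. Introduction

The unknotting number $u(K)$ of a knot $K\subset S^3$ has several four-dimensional relatives. We work in the smooth category.

- The *slicing number* $u_s(K)$ is the least number of crossing changes which turn $K$ into a slice knot [Li1].
- The *four-dimensional clasp number* $c_4(K)$ is the least number of double points of a generically immersed disk in $B^4$ with boundary $K$; see [OwS].
- The number $c_{\mathbb Z}(K)$ is the same minimum, taken over the disks whose complement has fundamental group $\mathbb Z$.

The trace of an unknotting sequence, capped off by a trivial disk, is a disk of the last type. Hence
$$g_4(K)\le c_4(K)\le u_s(K)\le u(K)\qquad\text{and}\qquad c_4(K)\le c_{\mathbb Z}(K)\le u(K).$$

Little is known about the behavior of the unknotting number under cabling. Let $K_{p,q}$ denote the $(p,q)$-cable of $K$, where $p$ is the winding number. The obvious way to imitate a crossing change of $K$ takes $p^2$ crossing changes of $K_{p,q}$, and it also alters $q$. The following conjecture and question are due to Hom, Lidman and Park [HLP].

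**Conjecture 1.1.** *A proper satellite of a non-trivial knot, with winding number $p$, has unknotting number at least $p+1$.*

**Question 1.2.** *Can the unknotting number of a cable be given by a formula? For which non-trivial knots $K$ can one determine $u(K_{2,1})$?*

Scharlemann and Thompson proved that a satellite with non-zero winding number has unknotting number at least $2$ [ST]. Alishahi and Eftekhary bounded the unknotting number below by the torsion order of knot Floer homology [AE], and this bound is used in [HLP] to show that $u(K_{p,q})\ge p$ for non-trivial $K$. Chen, Zemke and Zhou obtained similar inequalities for L-space patterns [CZZ]. A small undecided case is the $(2,1)$-cable $T_{2,3;2,1}$ of the right-handed trefoil. Its unknotting number is $2$ or $3$ by [HLP], and Conjecture 1.1 predicts $3$.

We have not been able to prove or disprove Conjecture 1.1, or to compute $u(T_{2,3;2,1})$. Our result is more modest: it answers the four-dimensional versions of Question 1.2 for a family of $2$-cables which contains this knot.

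Let $\Gamma$ be a finite planar tree with an integer $n_v$ attached to each vertex $v$. Take an unknotted annulus with $n_v$ full twists for each vertex, and plumb the annuli along the edges of $\Gamma$. If the boundary of the resulting surface is a knot, we denote it by $K(\Gamma)$. The precise conventions are given in Section 2. When every $n_v$ is $\pm1$, we call $K(\Gamma)$ a *Hopf tree knot*.

**Theorem 1.3.** *Let $K=K(\Gamma)$ and let $q$ be odd.*

- *The cable $K_{2,q}$ can be turned into a ribbon knot by $\sum_v|n_v|+(|q|-1)/2$ crossing changes.*
- *If $K$ is a Hopf tree knot of genus $g$, then both $u_s(K_{2,q})$ and $c_{\mathbb Z}(K_{2,q})$ are at most $2g+(|q|-1)/2$.*

For positive Hopf bands and positive $q$ these bounds are sharp.

**Corollary 1.4.** *Let $K$ be a Hopf tree knot of genus $g$, all of whose Hopf bands are positive. For every odd $q>0$,*
$$g_4(K_{2,q})=c_4(K_{2,q})=u_s(K_{2,q})=c_{\mathbb Z}(K_{2,q})=2g+\frac{q-1}{2}.$$

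The value of $g_4$ follows from Hom's cabling formula for $\tau$ [Ho], and the new content is the upper bound for the other three invariants. The corollary is of most interest for small $q$, since for a positive braid knot $K$ and large $q$ the cable is again a positive braid knot.

**Corollary 1.5.** *We have $c_4(T_{2,3;2,1})=u_s(T_{2,3;2,1})=c_{\mathbb Z}(T_{2,3;2,1})=2$.*

A proof of Conjecture 1.1 must therefore use more about an unknotting sequence than the number of double points of its trace and the fundamental group of the complement.

The idea of the proof is to treat the two strands of the cable differently. The vertices of $\Gamma$ fall into two classes, with no edge inside a class. Untwisting the annuli of either class makes $K$ ribbon. If the same class is used on two parallel copies of the Seifert surface, the cores of the untwisted annuli link each other. If different classes are used, in the correct order, the cores form an unlink.

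Section 2 describes these crossing changes. Section 3 constructs the immersed disk from two singular fibers of a Lefschetz fibration and computes its group. The corollaries and some examples are given in Section 4.

## 2. Untwisting bands on parallel Seifert surfaces

Write the vertex set of $\Gamma$ as $A\sqcup B$, so that every edge joins a vertex of $A$ to a vertex of $B$. Let $H_v$ be an oriented unknotted annulus with $n_v$ full twists, and let $\gamma_v$ be its core.

We build an oriented surface $F\subset S^3$ by starting from one annulus and adding one leaf of the tree at a time. When the leaf $v$ is joined to the vertex $w$, the annulus $H_v$ is plumbed to a new square in $H_w$. The squares on each annulus are disjoint, and their cyclic order is given by the planar structure of $\Gamma$. We plumb $H_v$ on the negative side of the surface if $v\in A$, and on the positive side if $v\in B$.

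Assume that $K=K(\Gamma)=\partial F$ is connected, and let $g\geq 1$ be the genus of $F$. The cores form a basis of $H_1(F)$, so $\Gamma$ has $2g$ vertices and $2g-1$ edges. The cores indexed by $A$ are pairwise disjoint, and so are those indexed by $B$. The intersection form of $F$ is non-degenerate, and hence $|A|=|B|=g$.

Let $F^-$ and $F^+$ be the negative and positive push-offs of $F$. Let $\gamma_v^\pm\subset H_v^\pm\subset F^\pm$ be the corresponding copies of the cores and annuli.

**Lemma 2.1.** *The link*
$$L=\bigcup_{v\in A}\gamma_v^-\ \cup\ \bigcup_{v\in B}\gamma_v^+$$
*is an unlink.*

*Proof.* The statement makes sense for every tree, whether or not $\partial F$ is connected, and we prove it by induction on the number of vertices. For one vertex, $L$ is the core of an unknotted annulus.

Suppose that $F$ is obtained from $F'$ by plumbing $H_v$ to $H_w$ along a square $Q$. By the definition of plumbing, there is a sphere $S$ with $S\cap F=Q$ which divides $S^3$ into a ball $X_v\supset H_v$ and a ball $X'\supset F'$. The only cores which meet $Q$ are $\gamma_v$ and $\gamma_w$.

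If $v\in B$, then $w\in A$ and the positive normal of $Q$ points into $X_v$. Thus $\gamma_v^+$ lies in the interior of $X_v$, while $\gamma_w^-$ and all other components of $L$ lie in the interior of $X'$. So $L$ is the split union of an unknot and the link associated with $F'$. If $v\in A$, the same argument applies with the two sides exchanged. ∎

**Proposition 2.2.** *Each of the knots $K_{2,1}$ and $K_{2,-1}$ can be turned into a ribbon knot by $\sum_v|n_v|$ crossing changes.*

*Proof.* The curves $\partial F^-$ and $\partial F^+$ are coherently oriented longitudes of $K$. Join them by a short half-twisted band in a tubular neighborhood of $K$. This gives the usual Seifert surface
$$\Sigma=F^-\cup F^+\cup(\text{band})$$
of $K_{2,1}$ or $K_{2,-1}$, according to the sign of the half twist.

Let $\mathcal H\subset\Sigma$ be the union of the annuli $H_v^-$ for $v\in A$ and $H_v^+$ for $v\in B$. These $2g$ annuli are disjoint, and their cores form the link $L$.

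For $v\in B$, the part of $H_v^-$ outside the plumbing squares consists of one band for each edge at $v$. Thus $F^-$ is obtained from $\mathcal H\cap F^-$ by attaching $2g-1$ bands. The same holds for $F^+$. Together with the half-twisted band, this shows that $\Sigma$ is obtained from $\mathcal H$ by attaching $4g-1$ bands.

In each annulus of $\mathcal H$, choose a spanning arc which avoids the plumbing squares and the half-twisted band. It is properly embedded in $\Sigma$. Thicken it in the normal direction to a small disk $D_v$ which meets $\Sigma$ exactly in this arc. The disks $D_v$ may be chosen pairwise disjoint.

Each $D_v$ meets $\partial\Sigma$ in two points, so a full twist along $D_v$ changes one crossing of $\partial\Sigma$. This twist changes the number of full twists of the corresponding annulus by one. It preserves the isotopy class of $L$, since $D_v$ meets $L$ in a single point.

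After $|n_v|$ twists of the appropriate sign along each $D_v$, all the annuli are untwisted. By Lemma 2.1 their cores form an unlink, so their boundary is an unlink with $4g$ components. The boundary of the new surface is a knot obtained from this unlink by attaching $4g-1$ bands. It is therefore a ribbon knot. ∎

A crossing change between the two strands of the cable changes $q$ by $\pm2$. Hence $K_{2,q}$ can be turned into $K_{2,1}$ or $K_{2,-1}$ by $(|q|-1)/2$ crossing changes. This proves the first part of Theorem 1.3, and also the bound on $u_s$ in the second part.

## 3. Singular fibers and the group of the disk

In this section $K$ is a Hopf tree knot. Let $t_v$ be the monodromy of the Hopf band $H_v$. It is a right-handed or left-handed Dehn twist along $\gamma_v$. Set
$$T_A=\prod_{v\in A}t_v\qquad\text{and}\qquad T_B=\prod_{v\in B}t_v.$$
The factors within each product commute.

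Plumbing a Hopf band to a fiber surface gives a fiber surface [St]. The new monodromy is the old one multiplied by the corresponding twist, on the left or on the right according to the side of the plumbing. With our choice of sides, the monodromy of $K$ is thus conjugate to $T_AT_B$.

The products of the $t_v$ in any two orders are conjugate, because $\Gamma$ is a tree and non-adjacent vertices give commuting twists [Bo, Chapter V, §6, Lemma 1]. So for Hopf tree knots the choice of sides is no restriction.

Fix a base point $*\in\partial F$. The twists fix $*$, and they act on $\pi_1(F,*)$.

**Lemma 3.1.** *The quotient of $\pi_1(F,*)$ by the relations $T_A(h)=T_B(h)$, for all $h\in\pi_1(F,*)$, is trivial.*

*Proof.* Substituting $T_B^{-1}(h)$ for $h$, we may write the relations as $T_AT_B^{-1}(h)=h$. Since $\partial F$ is connected, the quotient is the fundamental group of the closed $3$-manifold with open book $(F,T_AT_B^{-1})$. This open book comes from the plumbing in which every Hopf band indexed by $B$ is replaced by one of the opposite sign. The manifold is therefore $S^3$. ∎

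**Proposition 3.2.** *Each of the knots $K_{2,1}$ and $K_{2,-1}$ bounds a generically immersed disk $\Delta\subset B^4$ with $2g$ double points and $\pi_1(B^4\setminus\Delta)\cong\mathbb Z$.*

*Proof.* We use the handle description of achiral Lefschetz fibrations [GS, Chapter 8]. Let $f\colon X\to D^2$ be such a fibration with regular fiber $F$ and two critical values $z_A$ and $z_B$, chosen as follows. The fiber over $z_A$ has one node for each $v\in A$, with vanishing cycle $\gamma_v$ and with the chirality of $t_v$. This is possible because these curves are disjoint. The fiber over $z_B$ is defined in the same way. The monodromies around the two critical values are $T_A$ and $T_B$.

The manifold $X$ is obtained from $F\times D^2$ by attaching one $2$-handle along a copy of each $\gamma_v$. Adding a leaf to $\Gamma$ adds a $1$-handle, together with a $2$-handle which runs over it once, and no earlier $2$-handle runs over it. Cancelling these pairs in reverse order shows that $X\cong B^4$.

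The boundary of $X$ carries the open book $(F,T_AT_B)$. Thus $\partial F\times D^2\subset\partial X$ is a tubular neighborhood of $K$, and the curves $\partial F\times\{z\}$ are longitudes.

The curves $\gamma_v$ with $v\in A$ are $g$ disjoint, homologically independent curves on a surface of genus $g$ with connected boundary. Surgery along them turns $F$ into a disk. Hence $\Delta_A=f^{-1}(z_A)$ is an immersed disk with $g$ transverse double points. The same holds for $\Delta_B=f^{-1}(z_B)$, and the two disks are disjoint.

Let $\alpha\subset D^2$ be the segment from $z_A$ to $z_B$, and take the reference fiber over its midpoint. Join $\partial\Delta_A$ to $\partial\Delta_B$ by a half-twisted band with core $\{*\}\times\alpha$. After adding a collar to $X$, we obtain a properly immersed disk $\Delta$ with $2g$ double points. Its boundary is $K_{2,1}$ or $K_{2,-1}$, according to the sign of the half twist.

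It remains to compute the group. The complement of $\Delta_A\cup\Delta_B$ is an $F$-bundle over $D^2\setminus\{z_A,z_B\}$, and the point $*$ gives a section. Let $x_A$ and $x_B$ be the loops in this section which follow $\alpha$ and go once around $z_A$ and $z_B$ in the positive direction. They are positive meridians of the two disks. With the usual identification of the monodromy action with conjugation,
$$\pi_1\big(X\setminus(\Delta_A\cup\Delta_B)\big)=\big\langle \pi_1(F,*),\,x_A,\,x_B\ \big|\ x_Ahx_A^{-1}=T_A(h),\ \ x_Bhx_B^{-1}=T_B(h)\big\rangle,$$
where $h$ ranges over $\pi_1(F,*)$.

Attaching a band to a surface adds a $2$-handle to its exterior, and the new relation identifies the positive meridians at the two ends of the band [GS, Section 6.2]. Here this relation is $x_A=x_B$. Consequently $T_A(h)=T_B(h)$ holds in $\pi_1(B^4\setminus\Delta)$ for every $h$. By Lemma 3.1, the image of $\pi_1(F,*)$ is trivial. The presentation reduces to a single generator $x_A=x_B$ with no relations. ∎

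*End of the proof of Theorem 1.3.* Let $C\subset S^3\times[0,1]$ be the trace of the $(|q|-1)/2$ crossing changes from $K_{2,\pm1}$ to $K_{2,q}$. The union of $C$ and $\Delta$ is an immersed disk for $K_{2,q}$ with $2g+(|q|-1)/2$ double points.

The group of the complement of $C$ is obtained from the group of $K_{2,\pm1}$ by making two meridians commute at each double point. By van Kampen's theorem, the group of $C\cup\Delta$ is thus a quotient of $\pi_1(B^4\setminus\Delta)\cong\mathbb Z$. The linking number with the disk maps this quotient onto $\mathbb Z$, so it is infinite cyclic. ∎

## 4. Examples and applications

*Proof of Corollary 1.4.* We use the following facts about the concordance invariants $\tau$ and $\varepsilon$.

- Every knot $J$ satisfies $\tau(J)\le g_4(J)$ [OSz].
- The boundary of a plumbing of positive Hopf bands is strongly quasipositive [Ru], and a strongly quasipositive knot satisfies $\tau=g$ [Li2].
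- If $\tau(K)=g(K)>0$, then $\varepsilon(K)=1$. If $\varepsilon(K)=1$, then $\tau(K_{p,q})=p\,\tau(K)+(p-1)(q-1)/2$ [Ho].

Together they give $g_4(K_{2,q})\ge 2g+(q-1)/2$. By Theorem 1.3, the same number is an upper bound for $u_s(K_{2,q})$ and $c_{\mathbb Z}(K_{2,q})$. The inequalities at the start of Section 1 finish the proof. ∎

The right-handed trefoil bounds the plumbing of two positive Hopf bands, so Corollary 1.5 is the case $g=q=1$.

**Example 4.1.** The torus knot $T_{2,n}$ with $n=2g+1$ is the positive Hopf tree knot of a path with $2g$ vertices. Its $(2,1)$-cable therefore has slicing number $2g$. In this case the upper bound can also be checked in the braid group $B_4$.

Put $y=\sigma_1\sigma_3$. The closure of $(\sigma_2y\sigma_2)^n$ is the blackboard double of the closure of $\sigma_1^n\in B_2$, which has framing $n$. So the $(2,1)$-cable is the closure of
$$(\sigma_2y\sigma_2)^n\,y^{-n}\sigma_1=\sigma_2\,y\,\sigma_2^2\,y\,\sigma_2^2\cdots\sigma_2^2\,y\,\sigma_2\,y^{-n}\sigma_1 .$$
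Deleting the $n-1=2g$ squares takes $2g$ crossing changes, and leaves
$$\sigma_2\cdot\big(y^n\sigma_2y^{-n}\big)\cdot\sigma_1 .$$
This is a product of three conjugates of generators of $B_4$, and its closure is a knot. The closure thus bounds a ribbon disk made of four disks and three bands.

**Example 4.2.** The positive Hopf tree knots of the diagrams $E_6$ and $E_8$ are $T_{3,4}$ and $T_{3,5}$. For odd $q>0$, their $(2,q)$-cables have slicing numbers $6+(q-1)/2$ and $8+(q-1)/2$.

**Example 4.3.** Let $K$ be the two-bridge knot with even continued fraction $[2n_1,\dots,2n_{2g}]$. It bounds a linear plumbing of annuli with $\pm n_i$ full twists, so
$$u_s(K_{2,\pm1})\le |n_1|+\dots+|n_{2g}|.$$
For the figure-eight knot, Theorem 1.3 shows that the $(2,1)$-cable becomes ribbon after two crossing changes. It also shows that this cable bounds a disk with two double points and infinite cyclic group.

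**Remark 4.4.** Proposition 2.2 gives no upper bound for the unknotting number, because the ribbon knot which it produces need not be trivial. The $4g-1$ bands may pass through the disks bounded by the unlink. Whether some other pair of crossing changes unknots $T_{2,3;2,1}$ remains open.
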